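\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conv}{Conv}

\title[An elementary approach to the full Kostant-Toda hierarchy]
{An elementary approach to the full Kostant-Toda hierarchy on the positive flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

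\begin{document}

\begin{abstract}
Kodama and Williams determined the limits of the full Kostant-Toda flow through a totally non-negative flag, and proved that the closure of its moment map image is a Bruhat interval polytope. We give a short, self-contained proof of both theorems and of their analogues for the full symmetric Toda hierarchy. The key step is to decide which flag minors of a totally non-negative flag vanish. We do this by induction on the size of the matrix, using one three-term identity. The argument needs no parameterization of cells, closure relations, positroid theory, canonical bases or symplectic convexity theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Toda lattice describes particles on a line whose neighbors interact exponentially. It can be written as an isospectral flow of a tridiagonal matrix, and as time goes to $\pm\infty$ this matrix becomes diagonal, with its eigenvalues in monotone order \cite{Moser}. This is called the \emph{sorting property}. The \emph{full Kostant-Toda (f-KT) hierarchy} \cite{EFS} has a larger phase space, consisting of all \emph{Hessenberg matrices}
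\[
L=\epsilon+(\text{a lower triangular matrix}),
\]
where $\epsilon$ is the $n\times n$ matrix with entries $\epsilon_{ij}=\delta_{i+1,j}$. Its equations are
\begin{equation}\label{eq:fKT}
\frac{\partial L}{\partial t_m}=[(L^m)_{\ge0},L],\qquad m=1,\dots,n-1,
\end{equation}
where $(X)_{\ge0}$ is the upper triangular part of $X$, diagonal included.

Fix real eigenvalues $\lambda_1<\dots<\lambda_n$. Kodama and Williams \cite{KW} attached a solution of \eqref{eq:fKT} to every point of the totally non-negative (tnn) flag variety. This space is divided into pieces $\RR_{v,w}^{>0}$, indexed by permutations $v\le w$, and they proved two main theorems about the solution attached to a point of $\RR^{>0}_{v,w}$. The first says that the solution is regular and that
\[
L\longrightarrow\begin{cases}
\epsilon+\diag(\lambda_{v(1)},\dots,\lambda_{v(n)})&\text{as }t_1\to-\infty,\\
\epsilon+\diag(\lambda_{w(1)},\dots,\lambda_{w(n)})&\text{as }t_1\to+\infty.
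\end{cases}
\]
The second says that the closure of its moment map image is the \emph{Bruhat interval polytope} $\sP_{v,w}$, whose vertices correspond to the permutations $z$ with $v\le z\le w$. We reprove these in full as Theorems \ref{thm:sorting} and \ref{thm:polytope}.

The difficulty lies in the following fact, which is Theorem \ref{thm:minors} below: on $\RR_{v,w}^{>0}$, the flag minors with row sets $\{z(1),\dots,z(k)\}$, $1\le k\le n$, are all nonzero precisely when $v\le z\le w$. The earlier proofs that we know of all rest on the cell structure of the tnn flag variety. The original one \cite[Lemma 3.11]{KW} combines Rietsch's closure relations \cite{Rietsch} with Postnikov's description of the cells of the tnn Grassmannian \cite{Postnikov}. Tsukerman and Williams \cite[Theorem 7.1]{TW}, building on work of Marsh and Rietsch, treated arbitrary $G/P$. Recently Ye \cite[Theorem 4.2]{Ye} obtained a stronger statement in simply-laced type by a short induction on $v$ and $w$, whose inputs are the Marsh-Rietsch parameterization \cite{MR} and Kashiwara's theory of Demazure crystals.

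Our proof is confined to type $A$, the setting of \cite{KW}, and it uses none of this theory. The condition $v\le z\le w$ amounts to a list of rank inequalities. We show that these force the entry in row $z(1)$ and column $1$ to be nonzero, and that they survive when we pivot on this entry. Both steps follow from one three-term identity, and induction on $n$ finishes the proof. In the whole paper, the only results we assume beyond calculus and linear algebra are the Bruhat decomposition and the rank criterion for Bruhat order.

The use of three-term identities to study non-negative flags is not new. They are central to work of Boretsky \cite{Boretsky}, Joswig-Loho-Luber-Olarte \cite{JLLO} and Boretsky-Eur-Williams \cite{BEW}, and the sign obstruction behind our Lemma \ref{lem:pivot} appears for $n=3$ as an example in \cite{Boretsky}. Those papers reach Bruhat intervals through \cite{MR} or \cite{KW}. Bloch and Karp \cite{BK} gave an elementary proof of a different statement, namely that the signs of the flag minors characterize the tnn flag variety (see also \cite{Boretsky}). What we believe to be new is the induction in Section \ref{sec:minors}. The later sections put classical arguments, credited where they occur, into a form that makes the rest of the proof short.

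The paper is organized in five further sections. Section \ref{sec:flag} sets up the flag variety and its rank functions, and Section \ref{sec:minors} proves the theorem on flag minors. Sections \ref{sec:fKT} and \ref{sec:moment} deal with the asymptotics and the moment polytope of the f-KT flows, and Section \ref{sec:symm} with the full symmetric Toda hierarchy. Numbered references to \cite{KW} follow the arXiv version of August 2013.

\section{The flag variety and its rank functions}\label{sec:flag}

In this section we fix notation and translate Bruhat order into inequalities between ranks.

\subsection{The flag variety and its tnn part}
Let $G=\mathrm{GL}_n(\R)$. Write $B^+$ for its subgroup of upper triangular matrices, and $U^+$, $U^-$ for the upper and lower unitriangular subgroups. The \emph{flag variety} is $G/B^+$; using $\mathrm{SL}_n(\R)$ as in \cite{KW} gives the same space. Put $[k]=\{1,\dots,k\}$ and $[i,j]=\{i,\dots,j\}$. For $z\in\Sym_n$, put $z[k]=\{z(1),\dots,z(k)\}$, and let $\dot z$ be the matrix with $\dot ze_k=e_{z(k)}$. We denote the identity permutation by $e$ and the longest one by $w_0$. For $x\in\R^n$ we abbreviate $\diag(e^{x_1},\dots,e^{x_n})$ to $e^x$.

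\begin{definition}
Let $g\in G$. For a $k$-element set $I\subset[n]$, the \emph{flag minor} $\Delta_I(g)$ is the minor with rows $I$ and columns $[k]$. The matrix $g$ is \emph{flag non-negative} if $\Delta_I(g)\ge0$ for all $I$. We set
\[
\cS(g)=\{z\in\Sym_n\mid \Delta_{z[k]}(g)\neq0\text{ for all }k\}.
\]
We write $g_i^{(k)}=(g_{i1},\dots,g_{ik})$ for the truncated $i$th row, and for $A\subset[n]$ we let $r_k(A)$ be the dimension of the span of $\{g_i^{(k)}\mid i\in A\}$.
\end{definition}

Both $\cS(g)$ and the functions $r_k$ depend only on the flag $gB^+$.

Lusztig's \emph{tnn flag variety} $(G/B^+)_{\ge0}$ \cite{Lusztig} is the closure of the set of flags $uB^+$, where $u$ is a product of matrices in $U^-$ whose only nonzero off-diagonal entry is positive and lies just below the diagonal. One defines
\[
\RR_{v,w}=(U^-\dot vB^+\cap U^+\dot wB^+)/B^+,\qquad
\RR_{v,w}^{>0}=\RR_{v,w}\cap(G/B^+)_{\ge0}.
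\]

\begin{lemma}\label{lem:tnn}
Every point of $(G/B^+)_{\ge0}$ is represented by a flag non-negative matrix.
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula, the products $u$ above have non-negative minors. The condition that $\Delta_I\Delta_J\ge0$ whenever $|I|=|J|$ defines a closed subset of $G/B^+$, so it holds on $(G/B^+)_{\ge0}$. A matrix satisfying it becomes flag non-negative after changing the signs of some columns.
\end{proof}

\begin{remark}
The theorems of \cite{KW} are stated for $g$ in an explicit set of matrices $G^{>0}_{\mathbf v_+,\mathbf w}$, which $g\mapsto gB^+$ maps bijectively onto $\RR^{>0}_{v,w}$ \cite[Theorem 11.3]{MR}. We allow any $g$ with $gB^+\in\RR^{>0}_{v,w}$, so these matrices are included. Our proofs make no use of this parameterization.
\end{remark}

\subsection{The Bruhat decomposition and the Bruhat order}
Let $g\in G$ and $\sigma\in\Sym_n$. Applying the Bruhat decomposition $G=\bigsqcup_yU^-\dot yB^+$ to $\dot\sigma^{-1}g$, we see that there is a unique permutation $z=z_\sigma(g)$ such that
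\begin{equation}\label{eq:Bruhat}
g=u\dot zb\qquad\text{with}\quad u\in\dot\sigma U^-\dot\sigma^{-1},\quad b\in B^+.
\end{equation}
Here $u$ has unit diagonal, and $u_{\sigma(p),\sigma(q)}=0$ for $p<q$. In particular, $gB^+\in\RR_{v,w}$ means that $z_e(g)=v$ and $z_{w_0}(g)=w$.

\begin{lemma}\label{lem:Bruhat}
Let $z=z_\sigma(g)$.
\begin{enumerate}
\item We have $z\in\cS(g)$, and $r_k(\sigma[i])=|z[k]\cap\sigma[i]|$ for all $i$ and $k$.
\item If $x_{\sigma(1)}>\dots>x_{\sigma(n)}$, then $e^{sx}gB^+\to\dot zB^+$ as $s\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $g=u\dot z$. Then $\Delta_{z[k]}(g)$ is, up to sign, a principal minor of $u$, so it is $\pm1$. The rows $\sigma[i]$ of $g$ arise from the rows $\sigma[i]$ of $\dot z$ by invertible row operations, which gives the ranks. For (2), we have $e^{sx}gB^+=(e^{sx}ue^{-sx})\dot zB^+$. The off-diagonal entries $u_{\sigma(p),\sigma(q)}$ with $p>q$ get multiplied by $e^{s(x_{\sigma(p)}-x_{\sigma(q)})}$, so $e^{sx}ue^{-sx}$ tends to the identity.
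\end{proof}

The rank criterion \cite[Theorem 2.1.5]{BB} states that $y\le z$ in Bruhat order if and only if $|y[k]\cap[i,n]|\le|z[k]\cap[i,n]|$ for all $i,k$. Equivalently, $|z[k]\cap[1,i]|\le|y[k]\cap[1,i]|$ for all $i,k$. We combine this with Lemma \ref{lem:Bruhat}(1) for $\sigma=e$ and $\sigma=w_0$. It follows that, for $gB^+\in\RR_{v,w}$, the condition $v\le z\le w$ is equivalent to
\begin{equation}\label{eq:rank}
|z[k]\cap A|\le r_k(A)\qquad\text{for all $k$ and all $A$ of the form $[1,i]$ or $[i,n]$.}
\end{equation}

\section{The non-vanishing flag minors of a tnn flag}\label{sec:minors}

This section contains the heart of the proof. Its main result is the following.

\begin{theorem}\label{thm:minors}
If $g$ is flag non-negative and $gB^+\in\RR_{v,w}$, then
\[
\cS(g)=\{z\in\Sym_n\mid v\le z\le w\}.
\]
\end{theorem}

\subsection{Pivoting and the three-term identity}
Suppose that $g_{j1}\neq0$. Subtract multiples of the first column from the others so that the rest of row $j$ becomes zero. Then delete row $j$ and the first column, and negate the rows with index less than $j$. Call the result $g'$. We index its rows by $[n]\setminus j$, and write $r'_k$ for its rank functions. For $I,A\subset[n]\setminus j$ we have
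\begin{equation}\label{eq:pivot}
\Delta_{I\cup j}(g)=g_{j1}\,\Delta_I(g'),\qquad r_k(A\cup j)=1+r'_{k-1}(A).
\end{equation}
The first formula is the expansion along row $j$, whose sign is cancelled by the negations. The second holds because the column operations turn $g_j^{(k)}$ into $(g_{j1},0,\dots,0)$.

Next let $a,b,c\notin J\subset[n]$, with $b$ strictly between $a$ and $c$. The flag minors of any matrix satisfy the classical identity
\begin{equation}\label{eq:three}
\Delta_{J\cup b}\,\Delta_{J\cup\{a,c\}}=\Delta_{J\cup a}\,\Delta_{J\cup\{b,c\}}+\Delta_{J\cup c}\,\Delta_{J\cup\{a,b\}}.
\end{equation}
Indeed, for $J=\emptyset$ it expresses the vanishing of the $3\times3$ determinant with rows $a,b,c$ and columns $1,1,2$. If $j\in J$, then by continuity we may assume $g_{j1}\ne0$, and \eqref{eq:pivot} reduces the identity to the one for $g'$ and $J\setminus j$.

Positivity enters the proof of Theorem \ref{thm:minors} through the next lemma.

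\begin{lemma}\label{lem:cross}
Let $g$ be flag non-negative. Let $|I|=k$ and $b\notin I$, and suppose that $\Delta_I>0$ and $\Delta_{I\cup b}>0$. For $c\notin I\cup b$, write
\[
g_c^{(k)}=\sum_{a\in I}\gamma_a\,g_a^{(k)}.
\]
If $\gamma_a\neq0$ for some $a$ such that $b$ lies between $a$ and $c$, then $g_b^{(k)}\ne0$ and $\Delta_{I\cup c}>0$.
\end{lemma}

\begin{proof}
Put $J=I\setminus a$. Cramer's rule gives $\Delta_{J\cup c}\ne0$. Hence \eqref{eq:three} yields
$\Delta_{J\cup b}\,\Delta_{I\cup c}\ge\Delta_{J\cup c}\,\Delta_{I\cup b}>0$.
\end{proof}

\subsection{The induction}
We need two lemmas. The first provides the pivot, and the second controls the ranks after pivoting.

\begin{lemma}\label{lem:pivot}
Let $g$ be flag non-negative, let $z$ satisfy \eqref{eq:rank}, and put $j=z(1)$. Then $g_{j1}>0$.
\end{lemma}

\begin{proof}
Suppose that $g_{j1}=0$, and let $k\ge1$ be maximal with $g_j^{(k)}=0$. Since $g$ is invertible, $k<n$ and there is a $k$-element set $I$ with $\Delta_I>0$. Then $j\notin I$ and $\Delta_{I\cup j}=\pm g_{j,k+1}\Delta_I\neq0$. By Lemma \ref{lem:cross} with $b=j$, each $g_c^{(k)}$ with $c\ne j$ is a combination of those $g_a^{(k)}$, $a\in I$, for which $a$ is on the same side of $j$ as $c$. Therefore
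\[
r_k([1,j])+r_k([j,n])\le k.
\]
But $j\in z[k]$, so $|z[k]\cap[1,j]|+|z[k]\cap[j,n]|=k+1$. This contradicts \eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $g$ be flag non-negative with $g_{j1}>0$, and let $k\in[n]$.
\begin{enumerate}
\item If $i<j$, then $r_k([1,i]\cup j)$ equals $r_k([1,i])+1$ or $r_k([1,j])$.
\item If $i>j$, then $r_k([i,n]\cup j)$ equals $r_k([i,n])+1$ or $r_k([j,n])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=z_e(g)$. By Lemma \ref{lem:Bruhat}(1), for all $l$ and $p$ the vectors $g_a^{(l)}$ with $a\in v[l]\cap[1,p]$ form a basis of the span of $g_1^{(l)},\dots,g_p^{(l)}$.

Suppose that (1) fails. Then $g_j^{(k)}$ lies in the span of $g_1^{(k)},\dots,g_i^{(k)}$, while $r_k([1,j-1])>r_k([1,i])$. So $v[k]$ contains an element $b$ with $i<b<j$. Write $b=v(l+1)$, where $l<k$, and put $I=v[l]$. Then $\Delta_I>0$ and $\Delta_{I\cup b}>0$. Truncating to $l+1$ columns, we see that $g_j^{(l+1)}$ lies in the span of $g_1^{(l+1)},\dots,g_i^{(l+1)}$. Since $b>i$, this gives
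\[
g_j^{(l+1)}=\sum_{a\in I\cap[1,i]}\gamma_a\,g_a^{(l+1)}.
\]
This relation shows that $j\notin I$ and $\Delta_{I\cup j}=0$. On the other hand, some $\gamma_a$ is nonzero because $g_{j1}\neq0$, and for this $a$ we have $a<b<j$. Truncating the relation to $l$ columns and applying Lemma \ref{lem:cross} with $c=j$ gives $\Delta_{I\cup j}>0$, a contradiction.

Reversing the order of the rows multiplies all flag minors of a given size by a common sign, which can be corrected by negating columns. So (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
We must show that $z\in\cS(g)$ if and only if \eqref{eq:rank} holds. If $z\in\cS(g)$, then the vectors $g_i^{(k)}$ with $i\in z[k]$ are independent, and \eqref{eq:rank} follows.

We prove the converse for all flag non-negative $g\in G$ by induction on $n$, the case $n=1$ being trivial. Let $z$ satisfy \eqref{eq:rank} and put $j=z(1)$. By Lemma \ref{lem:pivot} we can form $g'$, which is invertible and flag non-negative by \eqref{eq:pivot}. Again by \eqref{eq:pivot}, it is enough to show that $z'=(z(2),\dots,z(n))$ lies in $\cS(g')$, where we identify $[n]\setminus j$ with $[n-1]$ in increasing order. By induction, it suffices to check \eqref{eq:rank} for $g'$ and $z'$. In terms of $g$ and $z$, this says that
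\[
|z[k]\cap(A\cup j)|\le r_k(A\cup j)\qquad\text{for all $k$ and all $A=[1,i]$ or $[i,n]$.}
\]
If $j\in A$, this is \eqref{eq:rank}. If $A=[1,i]$ with $i<j$, then \eqref{eq:rank} bounds the left side both by $r_k([1,i])+1$ and by $r_k([1,j])$. By Lemma \ref{lem:fill}(1), one of these numbers is the right side. The case $A=[i,n]$ with $i>j$ follows in the same way from Lemma \ref{lem:fill}(2).
\end{proof}

\begin{example}
The sign hypothesis cannot be dropped. The matrix
\[
g=\begin{pmatrix}1&0&0\\0&1&0\\1&0&1\end{pmatrix}
\]
represents a point of $\RR_{e,w_0}$, but $\cS(g)=\{e,w_0\}$. Here $\Delta_{\{1,2\}}=1$ and $\Delta_{\{2,3\}}=-1$, and the conclusion of Lemma \ref{lem:pivot} fails when $z(1)=2$.
\end{example}

\section{The solution of the f-KT hierarchy and its asymptotics}\label{sec:fKT}

In this section we write the solution as a continuous function of a moving flag, so that its limits can be read from Lemma \ref{lem:Bruhat}. The factorization method is classical \cite{Symes,FH,EFS}. For the symmetric Toda flow, the link between limits and Bruhat cells is described in \cite{CSS}.

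\subsection{The solution attached to a flag}
Fix $\lambda=(\lambda_1<\dots<\lambda_n)$ with sum zero. Let $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, and let $E=(\lambda_j^{i-1})_{i,j}$ be the Vandermonde matrix. The companion matrix $C_\Lambda=E\Lambda E^{-1}$ is Hessenberg. For $\bt=(t_1,\dots,t_{n-1})$, define $\theta(\bt)\in\R^n$ by $\theta_i(\bt)=\sum_m\lambda_i^mt_m$. Since $E$ is invertible,
\begin{equation}\label{eq:span}
\theta(\R^{n-1})+\R(1,\dots,1)=\R^n.
\end{equation}

Let $\Omega\subset G/B^+$ be the open set of flags $hB^+$ for which all leading principal minors of $Eh$ are nonzero. For such $h$ we can factor $Eh=ub$ with $u\in U^-$ and $b\in B^+$, and $u$ is a continuous function of the flag. Define
\begin{equation}\label{eq:Phi}
\Phi(hB^+)=u^{-1}C_\Lambda u=b\,h^{-1}\Lambda h\,b^{-1}.
\end{equation}
The map $\Phi$ is continuous on $\Omega$. Its values are Hessenberg, since conjugation by $U^-$ preserves the Hessenberg form.

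The $k$th leading principal minor of $Eh$ is
\[
\sum_{|I|=k}\Delta_I(h)\prod_{i,j\in I,\ i<j}(\lambda_j-\lambda_i),
\]
by the Cauchy-Binet formula. So $\Omega$ contains every flag with a flag non-negative representative. It therefore contains all the flags $\dot zB^+$ and, by Lemma \ref{lem:tnn}, all the flags $e^xgB^+$ with $gB^+\in(G/B^+)_{\ge0}$.

The initial matrix attached to $g$ in \cite{KW} is $L^0=\Phi(gB^+)$.

\begin{proposition}\label{prop:solution}
Let $gB^+\in(G/B^+)_{\ge0}$. The solution of \eqref{eq:fKT} with initial matrix $L^0$ exists for all $\bt\in\R^{n-1}$, and it is
\[
L(\bt)=\Phi(e^{\theta(\bt)}gB^+).
\]
\end{proposition}

\begin{proof}
Define $L(\bt)$ by this formula, and write $Ee^{\theta(\bt)}g=u(\bt)b(\bt)$ and $\partial=\partial/\partial t_m$. From $\partial(ub)=C_\Lambda^mub$ we get $u^{-1}\partial u+(\partial b)b^{-1}=L^m$. The first term is strictly lower triangular, so $(\partial b)b^{-1}=(L^m)_{\ge0}$. By \eqref{eq:Phi} we have $L=b\,g^{-1}\Lambda g\,b^{-1}$, and hence $\partial L=[(\partial b)b^{-1},L]$. This is \eqref{eq:fKT}, whose solution is determined by its initial value.
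\end{proof}

\subsection{The limits of the solution}
Put $\Lambda_z=\dot z^{-1}\Lambda\dot z=\diag(\lambda_{z(1)},\dots,\lambda_{z(n)})$. The following is \cite[Theorem 5.13 and Proposition 5.18]{KW}.

\begin{theorem}\label{thm:sorting}
Let $gB^+\in\RR^{>0}_{v,w}$.
\begin{enumerate}
\item With $t_2,\dots,t_{n-1}$ fixed, $L(\bt)$ tends to $\epsilon+\Lambda_v$ as $t_1\to-\infty$, and to $\epsilon+\Lambda_w$ as $t_1\to+\infty$.
\item Let $v\le z\le w$. There exists $\bc\in\R^{n-1}$ with $\theta_{z(1)}(\bc)>\dots>\theta_{z(n)}(\bc)$, and for every such $\bc$ we have $L(s\bc)\to\epsilon+\Lambda_z$ as $s\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Phi}, the Hessenberg matrix $\Phi(\dot zB^+)=b\Lambda_zb^{-1}$ is upper triangular with diagonal $\Lambda_z$. So it equals $\epsilon+\Lambda_z$. Since $\Phi$ is continuous, it remains only to find the limit of the flag $e^{\theta(\bt)}gB^+$.

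In (1), this flag is $de^{t_1\lambda}gB^+$ for a fixed diagonal matrix $d$, and $d$ fixes each $\dot zB^+$. Lemma \ref{lem:Bruhat}(2) gives the limit $\dot vB^+$ if we take $(\sigma,x)=(e,-\lambda)$, and the limit $\dot wB^+$ if we take $(\sigma,x)=(w_0,\lambda)$.

In (2), $\bc$ exists by \eqref{eq:span}. Lemma \ref{lem:tnn} and Theorem \ref{thm:minors} give $r_k(z[k])=k$ for all $k$, so $z_z(g)=z$ by Lemma \ref{lem:Bruhat}(1). Now apply Lemma \ref{lem:Bruhat}(2) with $(\sigma,x)=(z,\theta(\bc))$.
\end{proof}

\section{The moment polytope of an f-KT flow}\label{sec:moment}

In this section we compute the closure of the moment map image. Put
\[
\sL(I)=\sum_{i\in I}e_i\in\R^n,\qquad \sL_z=\sum_{k=1}^{n-1}\sL(z[k]).
\]
The \emph{moment map} of the flag variety is
\[
\mu(h)=\sum_{k=1}^{n-1}\frac{\sum_{|I|=k}\Delta_I(h)^2\,\sL(I)}{\sum_{|I|=k}\Delta_I(h)^2},
\]
which depends only on $hB^+$. The values of $\mu$ and the points $\sL_z$ lie in the hyperplane with coordinate sum $\binom n2$. Projection identifies this hyperplane with the weight space $\R^n/\R(1,\dots,1)$ used in \cite{KW}.

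\begin{definition}[\cite{KW}]
The \emph{moment map image of the f-KT flow} of $g$ and the \emph{Bruhat interval polytope} of $v\le w$ are
\[
\sQ_g=\overline{\{\mu(e^{\theta(\bt)}g)\mid\bt\in\R^{n-1}\}},\qquad
\sP_{v,w}=\Conv\{\sL_z\mid v\le z\le w\}.
\]
We also let $\Gamma_k=\Conv\{\sL(I)\mid |I|=k,\ \Delta_I(g)\ne0\}$ be the $k$th \emph{matroid polytope} of $g$.
\end{definition}

The main result of this section is \cite[Theorem 6.10 and Corollary 6.11]{KW}.

\begin{theorem}\label{thm:polytope}
If $gB^+\in\RR^{>0}_{v,w}$, then $\sQ_g=\sP_{v,w}=\Gamma_1+\dots+\Gamma_{n-1}$.
\end{theorem}

We deduce it from a statement valid for all flags. That statement is known \cite{Atiyah,GS}, but it has a short direct proof. One inclusion is the greedy algorithm \cite{Gale}. The other views $\mu$ as a gradient, as is usual for toric varieties (compare \cite[Section 4.2]{Fulton}), and uses an elementary form of Ekeland's principle \cite{Ekeland}.

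\begin{proposition}\label{prop:convex}
For any $g\in G$, let $P=\Conv\{\sL_z\mid z\in\cS(g)\}$. Then
\[
\overline{\{\mu(e^xg)\mid x\in\R^n\}}=\Gamma_1+\dots+\Gamma_{n-1}=P.
\]
\end{proposition}

\begin{proof}
We show that each set is contained in the next, and that the last is contained in the first. Since $\Delta_I(e^xg)=e^{\langle x,\sL(I)\rangle}\Delta_I(g)$, the $k$th summand of $\mu(e^xg)$ lies in $\Gamma_k$. This gives the first inclusion.

Given $x\in\R^n$, choose $\sigma$ with $x_{\sigma(1)}\ge\dots\ge x_{\sigma(n)}$, and let $z=z_\sigma(g)\in\cS(g)$. If $|I|=k$ and $\Delta_I(g)\ne0$, then Lemma \ref{lem:Bruhat}(1) gives
\[
|I\cap\sigma[i]|\le r_k(\sigma[i])=|z[k]\cap\sigma[i]|\qquad\text{for all }i.
\]
Summation by parts yields $\langle x,\sL(I)\rangle\le\langle x,\sL(z[k])\rangle$. So the linear function $\langle x,\cdot\rangle$ is bounded on $\sum_k\Gamma_k$ by its value at $\sL_z\in P$. As $x$ was arbitrary, $\sum_k\Gamma_k\subset P$.

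Finally, $\mu(e^xg)$ is the gradient of
\[
f(x)=\frac12\sum_{k=1}^{n-1}\log\sum_{|I|=k}\Delta_I(g)^2e^{2\langle x,\sL(I)\rangle}.
\]
Keeping only the terms $I=z[k]$, we find a constant $C$ such that $f(x)\ge\langle x,\sL_z\rangle-C$ for all $x$ and all $z\in\cS(g)$. Let $p\in P$. Taking a convex combination gives $f(x)-\langle x,p\rangle\ge-C$. So for $\delta>0$ the function $f(x)-\langle x,p\rangle+\delta\|x\|^2$ attains its minimum at some point $x_\delta$. Comparison with $x=0$ shows that $\delta\|x_\delta\|^2\le f(0)+C$. The gradient vanishes at $x_\delta$, so
\[
\|\mu(e^{x_\delta}g)-p\|=2\delta\|x_\delta\|\le2\sqrt{\delta\,(f(0)+C)}.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Adding a multiple of $(1,\dots,1)$ to $x$ does not change $\mu(e^xg)$. So by \eqref{eq:span}, $\sQ_g$ is the closure computed in Proposition \ref{prop:convex}. By Lemma \ref{lem:tnn} and Theorem \ref{thm:minors}, we have $P=\sP_{v,w}$.
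\end{proof}

\section{The full symmetric Toda flows}\label{sec:symm}

In this section we obtain \cite[Theorems 7.9 and 7.13]{KW} from the same moving flag. The \emph{full symmetric Toda hierarchy} for a symmetric matrix $\cL$ is
\begin{equation}\label{eq:symm}
\frac{\partial\cL}{\partial t_m}=[\pi_{\mathfrak{so}}(\cL^m),\cL],\qquad\pi_{\mathfrak{so}}(X)=(X)_{>0}-(X)_{<0},
\end{equation}
where $(X)_{>0}$ and $(X)_{<0}$ are the strictly upper and lower triangular parts of $X$. Write $g=q_0b_0$ with $q_0$ orthogonal and $b_0\in B^+$, and let $\cL(\bt)$ be the solution with initial matrix $q_0^T\Lambda q_0$. Its moment map image is by definition the set of points $\mu(e^{\theta(\bt)}q_0)$.

\begin{theorem}\label{thm:symm}
Let $gB^+\in\RR^{>0}_{v,w}$. With $t_2,\dots,t_{n-1}$ fixed, $\cL(\bt)$ tends to $\Lambda_v$ as $t_1\to-\infty$, and to $\Lambda_w$ as $t_1\to+\infty$. The closure of its moment map image is $\sP_{v,w}$.
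\end{theorem}

\begin{proof}
Following \cite{Symes}, factor $e^{\theta(\bt)}q_0=q(\bt)b(\bt)$, with $q$ orthogonal and $b\in B^+$ having positive diagonal. Put $X=q^T\Lambda q$. Differentiating the factorization in $t_m$ gives $q^T\partial q+(\partial b)b^{-1}=X^m$. The first term is skew-symmetric and the second is upper triangular, so $q^T\partial q=-\pi_{\mathfrak{so}}(X^m)$. Hence $\partial X=[X,q^T\partial q]$ is equation \eqref{eq:symm}, and $X=\cL$.

In the proof of Theorem \ref{thm:sorting} we saw that $q(\bt)B^+=e^{\theta(\bt)}gB^+$ tends to $\dot zB^+$, where $z=v$ as $t_1\to-\infty$ and $z=w$ as $t_1\to+\infty$. So every limit point of $q(\bt)$ in the compact orthogonal group has the form $\dot z\diag(\pm1,\dots,\pm1)$. It follows that $\cL(\bt)\to\Lambda_z$. Since $q_0B^+=gB^+$, the last assertion is Theorem \ref{thm:polytope}.
\end{proof}

\end{document}
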